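\documentclass[reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eee}{{\rm e}}
\newcommand{\iii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\stirlingsec}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Real powers of finite free convolutions]{Real powers of finite free convolutions: critical exponents and limit theorems for zeros}
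\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real exponents $t$ for which the $t$-th finite free convolution power preserves real-rootedness in degree $n$. For the additive convolution, and for the multiplicative convolution of polynomials with positive zeros, they are exactly the nonnegative integers and the numbers $t\geq n-2$. The additive result extends to stable polynomials in several variables. We also give a bound that does not involve the degree: if the zeros have variance $\sigma^2$ and lie within distance $\Delta$ of their mean, then all additive powers with $t\geq 2^{22}\Delta^2/\sigma^2$ are real-rooted. In this range the zeros converge to the free convolution semigroup as the degree grows. Applications concern allocations of balls to a non-integer number of boxes, powers of multiplier sequences, and determinants weighted by the number of cycles.
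\end{abstract}

\maketitle

\section{Introduction}

The \emph{finite free convolutions} are two operations on monic polynomials of a fixed degree $n$. To define them, write
$$
p(x)=\prod_{i=1}^n(x-\lambda_i)=\sum_{k=0}^n(-1)^k\binom nk E_k(p)\,x^{n-k},
\qquad
f_p(s):=\sum_{k=0}^n(-1)^kE_k(p)\frac{s^k}{k!}.
$$
Thus $E_k(p)=E_k(\lambda_1,\ldots,\lambda_n)$ is the $k$-th elementary symmetric mean of the zeros, and $p(x)=f_p(D)x^n$ with $D=\dd/\dd x$. The \emph{additive} convolution $\boxplus_n$ and the \emph{multiplicative} convolution $\boxtimes_n$ are given by
\begin{equation}\label{eq:def_conv}
(p\boxplus_n q)(x)=f_p(D)f_q(D)x^n,
\qquad
E_k(p\boxtimes_n q)=E_k(p)E_k(q).
\end{equation}
By theorems of Walsh~\cite{walsh} and Szeg\H{o}~\cite{szego}, the first operation preserves the class of polynomials with only real zeros, and the second preserves the class with only positive zeros. Marcus, Spielman and Srivastava~\cite{MSS} interpreted both as expected characteristic polynomials of random matrices. As $n\to\infty$, their effect on the distribution of zeros is described by Voiculescu's free convolutions $\boxplus$ and $\boxtimes$; see~\cite{marcus,AP,JKM}.

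A basic feature of free probability is that the number of summands need not be an integer. For a compactly supported probability measure $\mu$ on $\R$, Bercovici and Voiculescu~\cite{BV} showed that the power $\mu^{\boxplus t}$ exists for all large real $t$, and Nica and Speicher~\cite{NS} showed that it exists for all $t\geq1$. The multiplicative counterpart is due to Belinschi and Bercovici~\cite{BeBe}. In finite degree, \eqref{eq:def_conv} suggests the definitions of $p^{\boxplus_n t}$ and $p^{\boxtimes_n t}$: raise $f_p$, respectively each $E_k(p)$, to the power $t$. The question is whether the resulting polynomials still have real zeros.

One such power occurs in the work of Kabluchko, Marynych and Pitters~\cite{KMP} on Stirling distributions. If $n$ balls are thrown independently and uniformly into $\theta$ boxes, the number of occupied boxes has the generating function
\begin{equation}\label{eq:occupancy}
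\theta^{-n}\sum_{k=1}^n\stirlingsec nk\,\theta^{\underline k}\,x^k,
\qquad
\theta^{\underline k}:=\theta(\theta-1)\cdots(\theta-k+1),
\end{equation}
where $\stirlingsec nk$ are the Stirling numbers of the second kind. It is shown in~\cite{KMP} that \eqref{eq:occupancy} is real-rooted for integer $\theta$ and also for every real $\theta>n-1$. The proof writes \eqref{eq:occupancy} as the multiplicative convolution of a Touchard polynomial with a reversed Laguerre polynomial, and the parameter range comes from the classical theory of the latter. This Laguerre polynomial is precisely the $\theta$-th additive power of $x^{n-1}(x-n)$.

Much less is known for general $p$. Arizmendi and Perales~\cite{AP} observed that $p^{\boxplus_n t}$ can have nonreal zeros for some $t>1$. They proved that it is real-rooted once $t$ exceeds a threshold depending on $p$. On the multiplicative side, Kabluchko and Marynych~\cite{KM} recently settled the case of the Laguerre polynomial with $E_k$ proportional to $1/(n-k)!$: all its powers $t\geq1$ have positive zeros, in every degree. A related problem of Fisk, in which the coefficients of $p$ are raised to a power without the binomial normalization, was studied by Wang and Zhang~\cite{WZ}; see~\cite{KM} for its history. We do not treat that problem here.

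This paper has two aims. The first is to find all exponents that work for every polynomial of degree $n$. For both convolutions the answer is
$$
\{0,1,2,\ldots\}\cup[n-2,\infty).
$$
This is also the set of entrywise powers that preserve positive semidefinite $n\times n$ matrices with positive entries, found by FitzGerald and Horn~\cite{FH}. In particular, the Nica--Speicher theorem fails in every degree $n\geq4$, and the failure extends to exponents of order $n$. The second aim is to show that failure at large exponents requires zeros lying many standard deviations from the mean. Without such zeros the threshold is bounded independently of $n$, and the free convolution semigroup appears as a limit of real-rooted polynomials.

Several ideas are borrowed. The induction in which the degree and the exponent drop by one together is modelled on~\cite{FH}. Its steps rest on the theory of stability preservers of Borcea and Br\"and\'en~\cite{BB}. Bringing zeros closer together in order to reach a trivial case is a device used in~\cite{MSS}, and deforming a polynomial while excluding multiple zeros is the strategy of~\cite{KM}. Treating a large power as a perturbation of the Gaussian case goes back to~\cite{BV}.

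Section~\ref{sec:powers} introduces the powers. The critical exponents and their consequences are stated in Section~\ref{sec:critical}, and the degree-free bound and the limit theorem in Section~\ref{sec:degree_free}. The proofs occupy Sections~\ref{sec:proofs_critical} and~\ref{sec:proofs_degree_free}. The Appendix records the facts on stable polynomials and on sections of the exponential series that we use.

\section{Main results}

\subsection{Convolution powers with real exponents}\label{sec:powers}
Let $p$ be monic of degree $n$ and let $t\geq0$. Since $f_p(0)=1$, the formal power series $f_p^t=\exp(t\log f_p)$ is well defined. Put
\begin{equation}\label{eq:def_powers}
p^{\boxplus_n t}(x):=f_p^t(D)x^n,
\qquad
p^{\boxtimes_n t}(x):=\sum_{k=0}^n(-1)^k\binom nk E_k(p)^t\,x^{n-k},
\end{equation}
where in the second definition the zeros of $p$ are assumed positive. Each family is a semigroup for the corresponding convolution and consists of the usual convolution powers when $t$ is an integer.

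If the zeros $\lambda_i$ of $p$ are replaced by $a\lambda_i+b$, then $f_p(s)$ is replaced by $\eee^{-bs}f_p(as)$ modulo $s^{n+1}$. Hence
\begin{equation}\label{eq:affine}
\text{each zero $\zeta$ of $p^{\boxplus_n t}$ is replaced by $a\zeta+tb$.}
\end{equation}

Our basic example is $\ell_n(x):=x^{n-1}(x-n)$. Here $f_{\ell_n}(s)=1-s$, so that
\begin{equation}\label{eq:laguerre}
\ell_n^{\boxplus_n t}(x)=\sum_{k=0}^n(-1)^k\binom nk\,t^{\underline k}\,x^{n-k}=(-1)^n n!\,L_n^{(t-n)}(x),
\end{equation}
where $L_n^{(\alpha)}$ is the generalized Laguerre polynomial. With $\N_0=\{0,1,2,\ldots\}$, we write
$$
\cW_d:=\N_0\cup[d,\infty),\qquad d\in\N_0.
$$

\subsection{Critical exponents}\label{sec:critical}

\subsubsection{Polynomials in one variable.}

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $t\geq0$. The following are equivalent:
\begin{itemize}
\item[(a)] $p^{\boxplus_n t}$ has only real zeros for every monic $p$ of degree $n$ with only real zeros;
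\item[(b)] $p^{\boxtimes_n t}$ has only positive zeros for every monic $p$ of degree $n$ with only positive zeros;
\item[(c)] $t\in\cW_{n-2}$.
\end{itemize}
\end{theorem}

To control the position of the zeros, the exponent has to be larger by one. The next result allows complex zeros.

\begin{theorem}\label{thm:hull}
Let $n\geq2$ and $t\geq0$. The following are equivalent:
\begin{itemize}
\item[(a)] for every monic $p\in\C[x]$ of degree $n$, the zeros of $p^{\boxplus_n t}$ lie in $tK$, where $K$ is the convex hull of the zeros of $p$;
\item[(b)] $t\in\cW_{n-1}$.
\end{itemize}
\end{theorem}

\subsubsection{Polynomials in several variables.}
Let $\bH=\{z\in\C:\Im z>0\}$. A polynomial in $x=(x_1,\ldots,x_m)$ is \emph{stable} if it has no zeros in $\bH^m$. A real polynomial in one variable is stable if and only if it is nonzero and all its zeros are real. For $\kappa\in\N_0^m$ put $x^\kappa=x_1^{\kappa_1}\cdots x_m^{\kappa_m}$ and $|\kappa|=\kappa_1+\cdots+\kappa_m$. Let $\C_\kappa[x]$ be the space of polynomials of degree at most $\kappa_i$ in each $x_i$, and let $\partial=(\partial/\partial x_1,\ldots,\partial/\partial x_m)$.

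\begin{theorem}\label{thm:multi}
Let $\kappa\in\N_0^m$ with $n:=|\kappa|\geq2$, and let $t\geq0$. For formal power series $f(s_1,\ldots,s_m)$ with $f(0)=1$, consider the implication
\begin{equation}\label{eq:implication}
f(\partial)x^\kappa\ \text{ is stable}\quad\Longrightarrow\quad f^t(\partial)x^\kappa\ \text{ is stable}.
\end{equation}
\begin{itemize}
\item[(a)] It holds for all $f$ with real coefficients if and only if $t\in\cW_{n-2}$.
\item[(b)] It holds for all $f$ with complex coefficients if and only if $t\in\cW_{n-1}$.
\end{itemize}
\end{theorem}

By Lemma~\ref{lem:preservers}(i), the polynomial $f(\partial)x^\kappa$ is stable exactly when the operator $f(\partial)$ preserves stability on $\C_\kappa[x]$. Theorem~\ref{thm:multi} therefore identifies the real powers under which the class of such operators is closed.

\subsubsection{Corollaries.}
The first corollary extends the real-rootedness of \eqref{eq:occupancy} to a large class of allocation schemes, with the same range for the number of boxes.

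\begin{corollary}\label{cor:allocation}
Let $n\geq2$, let $\lambda\in[0,\infty)^n$ be nonzero, and put $g(s)=\sum_{j=0}^nE_j(\lambda)s^j/j!$. For every positive $\theta\in\cW_{n-1}$, the polynomial
\begin{equation}\label{eq:gibbs}
G(x):=n!\,[u^n]\,g\big(x(\eee^u-1)\big)^\theta
\end{equation}
has nonnegative coefficients and only nonpositive zeros. Thus $G(x)/G(1)$ is the generating function of a sum of independent Bernoulli variables.
\end{corollary}

For integer $\theta$, this describes the following model. We place $n$ labelled balls in $\theta$ boxes and partition the content of each box into blocks. A box containing $j$ blocks has weight $E_j(\lambda)$, and $x$ marks the total number of blocks. The choice $g(s)=1+s$ gives \eqref{eq:occupancy}. It also shows that the range of $\theta$ cannot be enlarged, since otherwise some $\theta^{\underline k}$ with $k\leq n$ is negative.

Recall that $(c_k)_{k\geq0}$ is a \emph{multiplier sequence} if the linear map $x^k\mapsto c_kx^k$ preserves real-rootedness.

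\begin{corollary}\label{cor:multiplier}
Let $(c_k)_{k\geq0}$ be a multiplier sequence with positive terms, and let $t\geq0$. Then $x^k\mapsto c_k^tx^k$ preserves real-rootedness of polynomials of degree at most $t+2$. If $t$ is not an integer, then in each larger degree this fails for some multiplier sequence with positive terms.
\end{corollary}

Finally, let $\cyc(\pi)$ be the number of cycles of a permutation $\pi$. For an $n\times n$ matrix $A$ put
$$
\chi_t(A;x):=\sum_{\pi\in\mathfrak S_n}\sgn(\pi)\,t^{\cyc(\pi)}\prod_{i=1}^n(xI-A)_{i,\pi(i)}.
$$
For $t=1$ this is the characteristic polynomial. For Hermitian $A$ and positive integer $t$ it is known to be real-rooted~\cite{BBmixed,RL}, a fact used in~\cite{RL} to study the Kadison--Singer problem.

\begin{corollary}\label{cor:det}
Let $n\geq2$ and $t>0$. The polynomial $\chi_t(A;x)$ is real-rooted for every Hermitian $n\times n$ matrix $A$ if and only if $t\in\cW_{n-2}$.
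\end{corollary}

\subsection{Degree-free exponents and limit theorems for zeros}\label{sec:degree_free}
The polynomial $\ell_n$, which forces the threshold $n-2$, has one zero far away from all the others. To measure this effect for a polynomial $p$ with real zeros $\lambda_1,\ldots,\lambda_n$, put
$$
\bar\lambda=\frac1n\sum_{i=1}^n\lambda_i,\qquad
\sigma^2=\frac1n\sum_{i=1}^n(\lambda_i-\bar\lambda)^2,\qquad
\Delta=\max_{1\leq i\leq n}|\lambda_i-\bar\lambda|.
$$

\begin{theorem}\label{thm:degree_free}
Let $p$ be a monic polynomial of degree $n\geq2$ with only real zeros and with $\sigma>0$. If
\begin{equation}\label{eq:threshold}
t\geq2^{22}\,\frac{\Delta^2}{\sigma^2},
\end{equation}
then $p^{\boxplus_n t}$ has $n$ simple real zeros, all within distance $3\sigma\sqrt t$ of $t\bar\lambda$.
\end{theorem}

\begin{remark}
The linear dependence on $\Delta^2/\sigma^2$ cannot be improved. For $\ell_n$ this ratio equals $n-1$, while $\ell_n^{\boxplus_n t}$ has nonreal zeros for all non-integer $t\in(0,n-2)$. We have not tried to optimize the constant $2^{22}$. We also leave open the analogue of Theorem~\ref{thm:degree_free} for $\boxtimes_n$.
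\end{remark}

For a compactly supported probability measure $\mu$ on $\R$ and $t\geq1$, the measure $\mu^{\boxplus t}$ is the compactly supported probability measure whose free cumulants are $t$ times those of $\mu$; see~\cite{NS}.

\begin{theorem}\label{thm:limit}
For each $n$, let $p_n$ be a monic polynomial of degree $n$ with all zeros in a fixed interval $[a,b]$. Suppose that the empirical distributions of the zeros converge weakly to a measure $\mu$ with variance $\sigma_\mu^2>0$, and let $t>2^{22}(b-a)^2/\sigma_\mu^2$. Then $p_n^{\boxplus_n t}$ has only simple real zeros for all large $n$, and their empirical distribution converges weakly to $\mu^{\boxplus t}$.
\end{theorem}

For example, the generating polynomial $x(x+1)\cdots(x+n-1)$ of the Stirling numbers of the first kind has $\Delta^2/\sigma^2=3(n-1)/(n+1)$. Its additive powers with $t\geq3\cdot2^{22}$ are therefore real-rooted in all degrees. Theorem~\ref{thm:limit} applies to this polynomial and to the Touchard polynomials once their zeros are divided by $n$; the limit laws of these zeros are discussed in~\cite{KMP}.

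\section{Proofs for Section~\ref{sec:critical}}\label{sec:proofs_critical}

\subsection{Necessity of the conditions on the exponent}

\begin{lemma}\label{lem:necessity}
Let $n\geq2$ and $t\geq0$.
\begin{itemize}
\item[(i)] If $t\notin\cW_{n-2}$, then $\ell_n^{\boxplus_n t}$ has a nonreal zero.
\item[(ii)] If $t\notin\cW_{n-1}$, then $\ell_n^{\boxplus_n t}$ has a zero with negative real part.
\item[(iii)] Let $p_\eps(x)=(x-1)^{n-1}(x-1-n\eps)$. If $t\notin\cW_{n-2}$, then $p_\eps^{\boxtimes_n t}$ has a nonreal zero for all small $\eps>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:laguerre}, the symmetric means of the zeros of $\ell_n^{\boxplus_n t}$ are $E_k=t^{\underline k}$. For $t\notin\cW_{n-2}$ we have
$$
E_{n-1}^2-E_{n-2}E_n=\big(t^{\underline{n-2}}\big)^2(t-n+2)<0.
$$
This violates Newton's inequality for real numbers, and (i) follows.

A monic real polynomial with all zeros in $\{\Re x\geq0\}$ is a product of factors $x-a$ and $x^2-bx+c$ with $a,b,c\geq0$. So all its $E_k$ are nonnegative. If $t\notin\cW_{n-1}$, then $k=\lceil t\rceil+1$ satisfies $k\leq n$ and $t^{\underline k}<0$. This proves (ii).

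For (iii), note that $E_k(p_\eps)=1+k\eps$. Expanding around $x=1$ gives
$$
p_\eps^{\boxtimes_n t}(1+y)=\sum_{j=0}^n(-1)^j\binom nj d_j(\eps)\,y^{n-j},
\qquad
d_j(\eps)=\sum_{k=0}^j(-1)^{j-k}\binom jk(1+k\eps)^t.
$$
The number $d_j(\eps)$ is the $j$-th difference, with step $\eps$, of $x^t$ at $x=1$. Thus $\eps^{-j}d_j(\eps)\to t^{\underline j}$, and $\eps^{-n}p_\eps^{\boxtimes_n t}(1+\eps x)$ converges to $\ell_n^{\boxplus_n t}(x)$ as $\eps\downarrow0$. Now use (i) and the continuity of zeros.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:multi} and~\ref{thm:hull}}

We write $F_i=\partial F/\partial s_i$ for a formal power series $F$, and $\partial_i=\partial/\partial x_i$. The next identity expresses the power $t$ in total degree $n$ through the power $t-1$ in total degree $n-1$.

\begin{lemma}\label{lem:identity}
Let $f(0)=1$, $t>0$ and $p=f(\partial)x^\kappa$. Suppose that $\kappa_i\geq1$, and let $\kappa'$ be obtained from $\kappa$ by decreasing $\kappa_i$ by one. For $c\in\C$ put
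$$
q_c:=p+\frac{c-x_i}{\kappa_i}\,\partial_ip.
$$
Then $q_c\in\C_{\kappa'}[x]$, and for every $z\in\C^m$,
\begin{equation}\label{eq:key}
\big(f^t(\partial)x^\kappa\big)(z)=t\,\big(f^{t-1}(\partial)q_c\big)(z),\qquad\text{where } c=z_i/t.
\end{equation}
\end{lemma}

\begin{proof}
For every power series $F$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
F(\partial)x^\kappa=x_i\,F(\partial)x^{\kappa'}+F_i(\partial)x^{\kappa'}.
\end{equation}
Take $F=f$ and use $\partial_ip=\kappa_if(\partial)x^{\kappa'}$. This shows that $q_c=(cf+f_i)(\partial)x^{\kappa'}$, which lies in $\C_{\kappa'}[x]$. Consequently,
$$
t\,f^{t-1}(\partial)q_c=tc\,f^t(\partial)x^{\kappa'}+(f^t)_i(\partial)x^{\kappa'}.
$$
Evaluate at $z$, put $tc=z_i$, and compare with \eqref{eq:leibniz} for $F=f^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
\emph{Sufficiency.} For $t\in\N_0$, the implication \eqref{eq:implication} follows by applying Lemma~\ref{lem:preservers}(i) repeatedly. It remains to treat $t\geq n-2$ in the real case and $t\geq n-1$ in the complex case. We use induction on $n$.

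In the complex case the induction starts at $n=1$. Then $f(\partial)x_i=x_i+a$ with $\Im a\geq0$, and $f^t(\partial)x_i=x_i+ta$ is stable for all $t\geq0$.

In the real case it starts at $n=2$. Then $x^\kappa=x_ix_j$, possibly with $i=j$. Let $a_i$, $a_j$ and $d$ be the values at $0$ of $(\log f)_i$, $(\log f)_j$ and $(\log f)_{ij}$. These numbers are real, and
$$
f^t(\partial)x_ix_j=(x_i+ta_i)(x_j+ta_j)+td.
$$
On $\bH^m$, the product on the right takes exactly the values in $\C\setminus[0,\infty)$. So the polynomial is stable if and only if $td\leq0$. Stability for $t=1$ therefore implies stability for all $t\geq0$.

The induction step is the same in both cases, and in it $t\geq1$. Suppose that $p=f(\partial)x^\kappa$ is stable, and choose $i$ with $\kappa_i\geq1$. The nonzero polynomial $f(\partial)x^{\kappa'}=\partial_ip/\kappa_i$ is stable by Lemma~\ref{lem:preservers}(ii). The induction hypothesis, applied with $\kappa'$ and $t-1$, shows that $f^{t-1}(\partial)x^{\kappa'}$ is stable. By Lemma~\ref{lem:preservers}(i), the operator $f^{t-1}(\partial)$ maps stable polynomials in $\C_{\kappa'}[x]$, real or not, to stable polynomials.

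Now let $z\in\bH^m$ and $c=z_i/t\in\bH$. The polynomial $q_c$ is stable by Lemma~\ref{lem:preservers}(ii), and hence so is $f^{t-1}(\partial)q_c$. By \eqref{eq:key}, the polynomial $f^t(\partial)x^\kappa$ does not vanish at $z$. This completes the induction.

\emph{Necessity.} For $\omega\in\{-1,\iii\}$ take $f(s)=1+\omega(s_1+\cdots+s_m)$. Then
$$
f(\partial)x^\kappa=x^\kappa\Big(1+\omega\sum_{j=1}^m\frac{\kappa_j}{x_j}\Big).
$$
On $\bH^m$, the last factor has positive imaginary part if $\omega=-1$, and positive real part if $\omega=\iii$. So $f(\partial)x^\kappa$ is stable in both cases.

If $f^t(\partial)x^\kappa$ is stable, then so is its restriction to the diagonal $x_1=\cdots=x_m=y$, which equals $(1+\omega D)^ty^n$. For $\omega=-1$ this is $\ell_n^{\boxplus_n t}(y)$, and Lemma~\ref{lem:necessity}(i) gives $t\in\cW_{n-2}$. For $\omega=\iii$ it is $(-\iii)^n\ell_n^{\boxplus_n t}(\iii y)$. Its stability means that $\ell_n^{\boxplus_n t}$ has no zeros with negative real part, and Lemma~\ref{lem:necessity}(ii) gives $t\in\cW_{n-1}$.
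\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
The case $t=0$ is trivial. Let $t\in\cW_{n-1}$ be positive, and let $H$ be a closed half-plane containing the zeros of $p$. We claim that the zeros of $p^{\boxplus_n t}$ lie in $tH$. By \eqref{eq:affine} we may assume that $H=\C\setminus\bH$, and then the claim is Theorem~\ref{thm:multi}(b) with $m=1$. Intersecting over all $H$ proves (a). The converse follows from Lemma~\ref{lem:necessity}(ii), because the zeros of $\ell_n$ are nonnegative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The equivalence of (a) and (c) is Theorem~\ref{thm:multi}(a) with $m=1$. Lemma~\ref{lem:necessity}(iii) shows that (b) implies (c). It remains to show that (c) implies (b).

Call a sequence of positive numbers $(c_0,\ldots,c_n)$ \emph{$n$-admissible} if $\sum_k\binom nk c_kx^k$ has only real, hence negative, zeros. Equivalently, $c_k=c_0E_k(\lambda)$ for some $\lambda\in(0,\infty)^n$. Statement (b) says that $t$-th powers of $n$-admissible sequences are $n$-admissible. For integer $t$ this follows from Lemma~\ref{lem:preservers}(iii), so it suffices to prove the following.

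\begin{proposition}\label{prop:mult}
Let $n\geq2$ and $t\geq n-2$. If $(c_0,\ldots,c_n)$ is $n$-admissible, then so is $(c_0^t,\ldots,c_n^t)$.
\end{proposition}

\begin{proof}
For $n=2$, admissibility means $c_1^2\geq c_0c_2$, which is preserved by every power $t\geq0$. Let $n\geq3$, and assume the proposition in degree $n-1$. We may take $c_k=E_k(\eee^{u_1},\ldots,\eee^{u_n})$ with real $u_1,\ldots,u_n$.

For $\tau\in[0,1]$ define positive numbers $c_k(\tau)$ and polynomials $P_\tau$, $R_\tau$ by
$$
P_\tau(x)=\prod_{i=1}^n(1+\eee^{\tau u_i}x)=\sum_{k=0}^n\binom nk c_k(\tau)x^k,
\qquad
R_\tau(x)=\sum_{k=0}^n\binom nk c_k(\tau)^tx^k.
$$
Then $R_0(x)=(1+x)^n$, and we must show that $R_1$ has only negative zeros. We shall prove that, as $\tau$ increases, nonreal zeros of $R_\tau$ can only turn towards the negative half-line. Since there are none at $\tau=0$, none can appear.

\vspace{2mm}
\noindent\emph{Step 1: the derivatives of $R_\tau$.}
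Fix $\tau$ and put $\rho_i=\eee^{-\tau u_i}$. Consider the polynomials
$$
A:=P_\tau'=P_\tau\sum_{i=1}^n\frac1{x+\rho_i},
\qquad
B:=\frac1x\,\frac{\partial P_\tau}{\partial\tau}=P_\tau\sum_{i=1}^n\frac{u_i}{x+\rho_i},
$$
both of degree at most $n-1$. Let $T$ be the linear operator on such polynomials defined by
$$
Tx^k=c_{k+1}(\tau)^{t-1}x^k,\qquad 0\leq k\leq n-1.
$$
Comparing coefficients, we find
\begin{equation}\label{eq:derivatives}
R_\tau'=TA,\qquad \frac{\partial R_\tau}{\partial\tau}=t\,x\,TB.
\end{equation}

The polynomial $A=n\sum_k\binom{n-1}kc_{k+1}(\tau)x^k$ has only negative zeros by Rolle's theorem. So $(c_1(\tau),\ldots,c_n(\tau))$ is $(n-1)$-admissible. Since $t-1\geq n-3$, its power $t-1$ is $(n-1)$-admissible by the induction hypothesis. The operator $T$ is injective, so Lemma~\ref{lem:preservers}(iii) shows that it maps stable polynomials to stable polynomials.

\vspace{2mm}
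\noindent\emph{Step 2: the motion of a nonreal zero.}
For $x\in\bH$ we have $\Im\big((\bar x+\rho_i)(x+\rho_j)\big)=(\rho_i-\rho_j)\Im x$. Therefore
$$
\Im\big(B(x)\overline{A(x)}\big)
=|P_\tau(x)|^2\,\Im x\sum_{i<j}\frac{(u_i-u_j)(\rho_i-\rho_j)}{|x+\rho_i|^2\,|x+\rho_j|^2}\leq0,
$$
because $\rho_i$ is a nonincreasing function of $u_i$. As $A$ is stable, this says that $\Im(B/A)\leq0$ on $\bH$. In other words, $B-wA$ is stable for every $w\in\bH$. By Step~1, the polynomials $TA$ and $TB-w\,TA$ are stable too. Hence
\begin{equation}\label{eq:pick}
(TA)(x)\neq0\quad\text{and}\quad\Im\frac{(TB)(x)}{(TA)(x)}\leq0,\qquad x\in\bH.
\end{equation}
By \eqref{eq:derivatives} and \eqref{eq:pick}, every zero of $R_\tau$ in $\bH$ is simple. Locally it is thus a smooth function $x(\tau)$, and
\begin{equation}\label{eq:arg}
\frac{\dd}{\dd\tau}\arg x(\tau)=\Im\frac{x'(\tau)}{x(\tau)}=-t\,\Im\frac{(TB)(x(\tau))}{(TA)(x(\tau))}\geq0.
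\end{equation}

\vspace{2mm}
\noindent\emph{Step 3: conclusion.}
Let $\alpha(\tau)$ be the minimum of $|\arg x|$ over the zeros $x$ of $R_\tau$, with arguments taken in $(-\pi,\pi]$. Each $R_\tau$ has degree $n$ and positive coefficients. Hence $\alpha$ is continuous with values in $(0,\pi]$, and $\alpha(0)=\pi$.

Suppose that $\alpha(1)<\pi$, and let $\tau_0<1$ be the largest $\tau$ with $\alpha(\tau)=\pi$. Near any point of $(\tau_0,1]$, the function $\alpha$ is the minimum of the arguments of finitely many zeros lying in $\bH$. By \eqref{eq:arg} it is nondecreasing on $(\tau_0,1]$. Then $\alpha(1)\geq\alpha(\tau_0)=\pi$, a contradiction. So all zeros of $R_1$ are negative.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:allocation}]
Let $p(x)=\prod_i(x-\lambda_i)$, so that $g(s)=f_p(-s)$. By Theorem~\ref{thm:hull}, the zeros $\nu_1,\ldots,\nu_n$ of $p^{\boxplus_n\theta}$ are nonnegative. By \eqref{eq:def_powers} we have $k!\,[s^k]g^\theta=E_k(\nu)$ for $k\leq n$. Since $n!\,[u^n](\eee^u-1)^k/k!=\stirlingsec nk$, it follows that
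$$
G(x)=\sum_{k=1}^n\stirlingsec nk E_k(\nu)\,x^k.
$$
The coefficients are nonnegative, and $G\neq0$ because $E_1(\nu)=\theta E_1(\lambda)>0$. The Touchard polynomial $\sum_k\stirlingsec nk x^k$ is real-rooted by Harper's theorem~\cite{harper}. By Lemma~\ref{lem:preservers}(iii), so is $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multiplier}]
Let $2\leq n\leq t+2$. Applying the multiplier sequence to $(1+x)^n$ shows that $(c_0,\ldots,c_n)$ is $n$-admissible. The first claim now follows from Proposition~\ref{prop:mult} and Lemma~\ref{lem:preservers}(iii).

The sequence $c_k=1+k\eps$ is a multiplier sequence, by Lemma~\ref{lem:preservers}(iii) and the identity $E_k(p_\eps)=1+k\eps$, valid in every degree. If $t$ is not an integer, $n>t+2$ and $\eps>0$ is small, then its $t$-th power maps $(1+x)^n$ to a polynomial with nonreal zeros, by Lemma~\ref{lem:necessity}(iii).
\end{proof}

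\begin{proof}[Proof of Corollary~\ref{cor:det}]
Take $m=n$, $\kappa=(1,\ldots,1)$ and $f(s)=\det(I-SA)$, where $S$ is the diagonal matrix with entries $s_1,\ldots,s_n$. If $A$ is Hermitian, then $f$ has real coefficients. Moreover, $f(\partial)x^\kappa=\det(\operatorname{diag}(x)-A)$ is stable, since on $\bH^n$ this matrix has a positive definite imaginary part.

The square-free terms of $\log f=-\sum_k\operatorname{tr}\big((SA)^k\big)/k$ correspond to directed cycles. Exponentiating, we see that the coefficient of $\prod_{i\in J}s_i$ in $f^t$ is
$$
\sum_{\pi\in\mathfrak S(J)}(-t)^{\cyc(\pi)}\prod_{i\in J}a_{i,\pi(i)}.
$$
Expanding the diagonal factors in the definition of $\chi_t$ now shows that $\chi_t(A;y)$ is the value of $f^t(\partial)x^\kappa$ at $x=(ty,\ldots,ty)$. Sufficiency follows from Theorem~\ref{thm:multi}(a).

If all entries of $A$ equal $1$, then $f(s)=1-s_1-\cdots-s_n$ and $\chi_t(A;y)=\ell_n^{\boxplus_n t}(ty)$. Necessity follows from Lemma~\ref{lem:necessity}(i).
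\end{proof}

\section{Proofs for Section~\ref{sec:degree_free}}\label{sec:proofs_degree_free}

For a monic polynomial $p$ of degree $n$, define $b_j=b_j(p)$ by
\begin{equation}\label{eq:def_b}
\log f_p(s)=-\sum_{j\geq1}\frac{b_j}{j}s^j.
\end{equation}
For $j\leq n$, the numbers $n^{j-1}b_j$ are the finite free cumulants of~\cite{AP}. By definition, $b_j(p^{\boxplus_n t})=t\,b_j(p)$ for $j\leq n$. We shall also use the formula
\begin{equation}\label{eq:coefficient}
p^{\boxplus_n t}(x)=n!\,[s^n]\,\eee^{xs}f_p(s)^t.
\end{equation}

The proof of Theorem~\ref{thm:degree_free} has two ingredients. The first says that the Hermite polynomials keep their real zeros under a perturbation of the cumulants whose admissible size does not depend on the degree. The second bounds the cumulants of $p$.

\begin{proposition}\label{prop:hermite}
Let $n\geq2$, let $\beta_2=1$, and let $\beta_3,\ldots,\beta_n$ be real numbers with
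\begin{equation}\label{eq:small}
\sum_{j=3}^n4^{j-2}|\beta_j|\leq\frac25.
\end{equation}
Define polynomials $h_k(\xi)$ by
$$
\sum_{k\geq0}h_k(\xi)z^k=\exp\Big(n\xi z-n\sum_{j=2}^n\frac{\beta_j}{j}z^j\Big).
$$
Then $h_n$ has $n$ simple real zeros, all in $(-2.1,\,2.1)$.
\end{proposition}

\begin{proof}
We have $h_0=1$, and we put $h_k=0$ for $k<0$. Differentiating the generating function in $\xi$ gives $h_n'=nh_{n-1}$. Differentiating it in $z$ gives
\begin{equation}\label{eq:recurrence}
\frac kn\,h_k=\xi h_{k-1}-h_{k-2}-\sum_{j=3}^n\beta_jh_{k-j},\qquad1\leq k\leq n.
\end{equation}

We first use \eqref{eq:recurrence} to locate the zeros. By \eqref{eq:small}, $\sum_{j\geq3}|\beta_j|\leq0.1$. Let $\xi\in\C$ with $|\xi|\geq2.1$. If $|h_0|\leq\cdots\leq|h_{k-1}|$ at $\xi$, then
$$
|h_k|\geq\frac kn|h_k|\geq(|\xi|-1.1)\,|h_{k-1}|\geq|h_{k-1}|.
$$
By induction $|h_n(\xi)|\geq1$. So all complex zeros of $h_n$ satisfy $|\xi|<2.1$.

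Next we solve \eqref{eq:recurrence} for $h_{k-2}$ to show that all complex zeros are simple. Suppose that $h_n(\xi)=h_{n-1}(\xi)=0$. Choose $r\in\{0,\ldots,n\}$ maximizing $4^r|h_r(\xi)|$. The maximum is at least $1$, so $h_r(\xi)\neq0$ and $r\leq n-2$. For every integer $i\leq n-r$ we have $|h_{r+i}(\xi)|\leq4^{-i}|h_r(\xi)|$. Taking $k=r+2$ in \eqref{eq:recurrence}, we obtain
$$
|h_r(\xi)|\leq\Big(\frac1{16}+\frac{|\xi|}4+\sum_{j=3}^n4^{j-2}|\beta_j|\Big)|h_r(\xi)|
\leq\Big(\frac1{16}+\frac{21}{40}+\frac25\Big)|h_r(\xi)|=\frac{79}{80}|h_r(\xi)|,
$$
which is impossible.

Finally, replace $\beta_j$ by $\tau\beta_j$ for $j\geq3$, where $\tau\in[0,1]$. Condition \eqref{eq:small} remains true. We obtain a continuous family of real polynomials of degree $n$, none of which has a multiple zero. The number of real zeros is constant along such a family. At $\tau=0$ we have a rescaled Hermite polynomial, which has $n$ real zeros.
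\end{proof}

\begin{proposition}\label{prop:cumulants}
Let $p$ be a monic polynomial of degree $n\geq2$ with only real zeros, with $\bar\lambda=0$ and $\sigma>0$. Then $b_1=0$, $b_2=\sigma^2/(n-1)$, and
$$
|b_j|\leq16j\,\frac{\sigma^2}n\Big(\frac{4\Delta}n\Big)^{j-2},\qquad j\geq3.
$$
\end{proposition}

\begin{proof}
The values of $b_1$ and $b_2$ follow from $E_1(p)=0$ and $E_2(p)=-\sigma^2/(n-1)$. Put $\varrho=n/(4\Delta)$.

For fixed $s$, the value $f_p(s)$ is a symmetric function of $\lambda_1,\ldots,\lambda_n$ that is affine in each variable. By Theorem~\ref{thm:coincidence}, it equals $\sum_{k=0}^n(-\zeta s)^k/k!$ for some $\zeta\in\C$ with $|\zeta|\leq\Delta$. Lemma~\ref{lem:exp} then shows that $f_p(s)\neq0$ for $|s|\leq\varrho$. So $\log f_p$ is analytic on this closed disc.

We now bound $|f_p|$ on the circle $|s|=\varrho$. Let $e_k=\binom nkE_k(p)$ be the elementary symmetric functions of the zeros. Then $E_k(p)/k!=e_k/n^{\underline k}$, and $n^{\underline k}\geq(n!)^{k/n}\geq(n/\eee)^k$. The power sums $\pi_j=\sum_i\lambda_i^j$ satisfy $\pi_1=0$ and $|\pi_j|\leq n\sigma^2\Delta^{j-2}$ for $j\geq2$. Since $\sum_ke_ky^k=\exp\big(\sum_j(-1)^{j-1}\pi_jy^j/j\big)$, majorizing the coefficients gives
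$$
|f_p(s)|\leq\sum_{k=0}^n|e_k|\Big(\frac{\eee}{4\Delta}\Big)^k
\leq\exp\Big(\frac{n\sigma^2}{\Delta^2}\sum_{j\geq2}\frac{(\eee/4)^j}j\Big),\qquad|s|=\varrho.
$$
The last series equals $-\log(1-\eee/4)-\eee/4=0.458\ldots$. Hence $\log|f_p|\leq M:=n\sigma^2/(2\Delta^2)$ on the circle.

The function $\varphi\mapsto M-\log|f_p(\varrho\eee^{\iii\varphi})|$ is nonnegative and has mean $M$, so its Fourier coefficients are at most $M$ in modulus. By \eqref{eq:def_b}, its $j$-th coefficient is $b_j\varrho^j/(2j)$ for $j\geq1$. Therefore
$$
|b_j|\leq2jM\varrho^{-j}=16j\,\frac{\sigma^2}n\,\varrho^{2-j}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree_free}]
By \eqref{eq:affine} we may assume that $\bar\lambda=0$. Put $v=tb_2=t\sigma^2/(n-1)$, and substitute $s=z\sqrt{n/v}$ and $x=\xi\sqrt{nv}$ in \eqref{eq:coefficient}. This shows that $p^{\boxplus_n t}(\xi\sqrt{nv})$ is a nonzero multiple of the polynomial $h_n(\xi)$ of Proposition~\ref{prop:hermite}, with
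$$
\beta_j=\frac{b_j}{b_2}\Big(\frac nv\Big)^{(j-2)/2},\qquad2\leq j\leq n.
$$
Since $\sqrt{n/v}\leq n/(\sigma\sqrt t)$, Proposition~\ref{prop:cumulants} gives
$$
4^{j-2}|\beta_j|\leq16j\,q^{j-2},\qquad q:=\frac{16\Delta}{\sigma\sqrt t}.
$$
By \eqref{eq:threshold} we have $q\leq1/128$. Using $j\leq3\cdot2^{j-3}$ for $j\geq3$, we get
$$
\sum_{j=3}^n4^{j-2}|\beta_j|\leq\frac{48q}{1-2q}\leq\frac8{21}<\frac25.
$$
So Proposition~\ref{prop:hermite} applies. The zeros of $p^{\boxplus_n t}$ are real and simple, and their moduli are less than $2.1\sqrt{nv}\leq2.1\sqrt2\,\sigma\sqrt t<3\sigma\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For $p_n$ we have $\Delta\leq b-a$ and $\sigma^2\to\sigma_\mu^2$. By Theorem~\ref{thm:degree_free}, for large $n$ the zeros of $p_n^{\boxplus_n t}$ are real, simple and bounded uniformly in $n$. It is therefore enough to prove that their moments converge to those of $\mu^{\boxplus t}$. This follows from the convergence of finite free cumulants proved in~\cite{AP}; we include a short derivation.

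Let $p$ be monic of degree $n$, with cumulants $r_j=n^{j-1}b_j(p)$ and moments $m_k=n^{-1}\sum_i\lambda_i^k$. Put
$$
G(x)=\frac{p'(x)}{np(x)}=\sum_{k\geq0}m_kx^{-k-1}.
$$
Differentiate $\eee^{xs}f_p(s)$ in $s$ and extract the coefficient of $s^{n-1}$. By \eqref{eq:def_b} and \eqref{eq:coefficient}, the result is $np=xp'-\sum_{j=1}^nb_jp^{(j)}$. Dividing by $np$ yields
\begin{equation}\label{eq:moment_cumulant}
xG-1=\sum_{j=1}^nr_j\,\big(G+n^{-1}D\big)^j\,1.
\end{equation}
For $k\leq n$, the coefficient of $x^{-k}$ in \eqref{eq:moment_cumulant} expresses $m_k$ as $r_k\,n^{\underline k}/n^k$ plus a fixed polynomial in $1/n$ and the $m_j$, $r_j$ with $j<k$. Hence, along a sequence with $n\to\infty$, all moments converge if and only if all cumulants converge. The limits then satisfy $xG-1=\sum_jr_jG^j$, which is the relation defining the free cumulants.

Applied to $p_n$, this shows that $r_j(p_n)$ tends to the $j$-th free cumulant of $\mu$. Since $r_j(p_n^{\boxplus_n t})=t\,r_j(p_n)$, a second application gives the required convergence of moments.
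\end{proof}

\section{Appendix}

\subsection{Operators preserving stability.}
We use the sufficiency part of the characterization of Borcea and Br\"and\'en~\cite[Theorem~1.1]{BB}.

\begin{theorem}\label{thm:BB}
Let $T:\C_\kappa[x]\to\C[x]$ be linear. Suppose that its symbol $T[(x+y)^\kappa]$, where $T$ acts on $x$, is stable as a polynomial in the $2m$ variables $(x,y)$. Then $T$ maps each stable polynomial in $\C_\kappa[x]$ to a stable polynomial or to zero.
\end{theorem}

\begin{lemma}\label{lem:preservers}
\leavevmode
\begin{itemize}
\item[(i)] If $f(0)=1$ and $f(\partial)x^\kappa$ is stable, then $f(\partial)$ maps stable polynomials in $\C_\kappa[x]$ to stable polynomials.
\item[(ii)] Let $p\in\C_\kappa[x]$ be stable and $\kappa_i\geq1$. Then $\partial_ip$ is stable or zero, and $\kappa_ip+(c-x_i)\partial_ip$ is stable for every $c\in\bH$.
\item[(iii)] If $\nu\in[0,\infty)^n$, then $x^k\mapsto E_k(\nu)x^k$ maps stable polynomials in one variable of degree at most $n$ to stable polynomials or to zero.
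\end{itemize}
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:BB} in each case. In (i) the symbol is $p(x+y)$ with $p=f(\partial)x^\kappa$, and the operator is injective because $f(0)=1$.

In (ii), with $\kappa'$ as in Lemma~\ref{lem:identity}, the symbols are $\kappa_i(x+y)^{\kappa'}$ and $\kappa_i(c+y_i)(x+y)^{\kappa'}$. The second image is not zero, since it agrees with $\kappa_ip$ when $x_i=c$.

In (iii) the symbol is $\prod_{i=1}^n(y+\nu_ix)$. All these symbols are stable.
\end{proof}

\subsection{Sections of the exponential series.}
The following is the Grace--Walsh--Szeg\H{o} coincidence theorem for a disc; see~\cite{walsh,szego} and~\cite[Chapter~3]{RS}.

\begin{theorem}\label{thm:coincidence}
Let $\Phi$ be a symmetric polynomial in $n$ variables that is affine in each variable. If $\lambda_1,\ldots,\lambda_n$ lie in a closed disc, then $\Phi(\lambda_1,\ldots,\lambda_n)=\Phi(\zeta,\ldots,\zeta)$ for some $\zeta$ in that disc.
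\end{theorem}

It was used together with a weak form of Szeg\H{o}'s classical description~\cite{szego_exp} of the zeros of the truncated exponential series.

\begin{lemma}\label{lem:exp}
The polynomial $\sum_{k=0}^nw^k/k!$ has no zeros with $|w|\leq n/4$.
\end{lemma}

\begin{proof}
For $|w|\leq n/4$, integration along the segment from $0$ to $w$ gives
$$
\Big|1-\eee^{-w}\sum_{k=0}^n\frac{w^k}{k!}\Big|
=\Big|\int_0^w\eee^{-y}\frac{y^n}{n!}\,\dd y\Big|
\leq\eee^{n/4}\frac{(n/4)^{n+1}}{(n+1)!}
\leq\frac14\Big(\frac{\eee^{5/4}}4\Big)^n<1.\qedhere
$$
\end{proof}

\end{document}
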